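# Three dimensional gravity with point particles: a dressed self-gravitating quantum field and its exact spectral densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a self-gravitating massive scalar quantum field in three dimensional Lorentzian gravity, without expanding in the Newton constant $G$. The field acts irreducibly on a positive definite Fock space of braid invariant states and is covariant under the Lorentz double. It annihilates a particle by restoring the missing wedge along a shortest geodesic to an observer at infinity, and we show that some such dressing is unavoidable. When $G\to0$, it converges strongly to the free field, together with all its Wightman functions. We then obtain the exact four-point function and, for every $n$, the exact spectral density of the $n$-th Wick power. This density is the free one multiplied by $(1-4GM)\,(1-2G(M+nm))^{n-2}$, where $m$ is the mass of the field and $M$ the total mass.

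## 1. Motivations

Three dimensional gravity has no local degrees of freedom, so the gravitational field of a system of point particles can be eliminated exactly. Momenta become holonomies, the Poincaré group becomes a quantum double, and the exchange of particles becomes a braiding. One would like to go from this quantum mechanics to a quantum field theory, with operators that create and destroy particles together with their gravitational field.

Freidel and Livine obtained Feynman rules for such a theory from spin foams [2]. Noui proposed its operator version in Riemannian signature [1]. He built a field on symmetrized tensor products of representations of $DSU(2)$, computed the first corrections in $G$ to the two- and three-point functions, and left the Lorentzian theory open. Ordinary symmetrization, however, does not commute with the deformed translations. Arzano, Kowalski-Glikman and Trześniewski replaced it, in Lorentzian signature, by a braided symmetrization and proposed braided commutators [3]. Their states have a definite momentum but are not braid invariant, although braids are diffeomorphisms.

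Braid invariance has been imposed at fixed particle number. Carlip formulated scattering in this way [4], and Bais, Muller and Schroers constructed the two-particle Hilbert space with its Lorentz double symmetry [5]. Hyperbolic cone surfaces describe classical many-particle solutions [6] and also enter the recent quantization [7]. We use these ideas to set up the space of states. Our subject is the field that connects different particle numbers, and its correlation functions.

There are two main results.

1. We construct a field that has a positive scalar product, braid invariant states, exact quantum group covariance and the correct no-gravity limit (Theorem 1). To our knowledge, no earlier construction has these four properties together.
2. For every $n\ge2$, the Källén–Lehmann density of its $n$-th Wick power is, to all orders in $G$,

$$
\rho_n(M)=\frac{n(n-1)}{(4\pi)^{n-1}}\,(1-4GM)\,\Big[(M-nm)\big(1-2G(M+nm)\big)\Big]^{n-2},\qquad nm<M<\frac1{4G}. \tag{1}
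$$

The second result (Theorem 2) is the phase space of $n$ gravitating bosons. In flat space it is the cut of the $(n-1)$-loop melon graph, whose case $n=2$ is the bubble considered in [1].

Section 2 recalls the free field in a suitable form and then constructs the gravitating one. Section 3 computes correlation functions, and Section 4 discusses the scope of the results. The geometric proofs are in three appendices.

## 2. A dressed self-gravitating massive field

### 2.1. A simple example: the free field in Minkowski space

The signature is $(+,-,-)$, and $\hbar$ and the speed of light are set to one. Velocities belong to the hyperbolic plane $H=\{u:\ u\cdot u=1,\ u^0>0\}$, with area element $du$. A state of $n$ bosons is a square integrable function of an unordered set of $n$ velocities. The creation operator is

$$
(a_0^\dagger(f)\psi)(\{z_1,\dots,z_n\})=\sum_{k=1}^n f(z_k)\,\psi(\{z_j\}_{j\ne k}). \tag{2}
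$$

The field and its two-point function are

$$
\phi_0(x)=\sqrt{\frac{m}{8\pi^2}}\int dz\,\big(e^{imz\cdot x}a_0^\dagger(z)+\text{h.c.}\big),\qquad \Delta_m(x)=\frac m{8\pi^2}\int dz\,e^{-imz\cdot x}. \tag{3}
$$

Formula (2) requires only a measure on configurations and a rule for removing a particle. We shall deform both.

### 2.2. The field in the presence of gravity

#### *a. One-particle states and total momentum*

Let $L$ be the universal cover of the Lorentz group. It acts on $H$ and on the line $\mathbb R$ that covers the ideal circle of $H$. A point $e$ of this line corresponds to the null vector $\ell(e)=(1,\cos e,\sin e)$. We write $r_c(\vartheta)\in L$ for the counterclockwise rotation by $\vartheta$ about $c\in H$. The element $Z=r_c(2\pi)$ is central.

A particle of velocity $u$ has holonomy $g(u)=r_u(\alpha)$, with $\alpha=8\pi Gm$ [8]. We assume $0<\alpha<\pi$. An open universe of mass $M<1/4G$ and velocity $c$ has total holonomy $P=r_c(\vartheta)$, with $\vartheta=8\pi GM$. These elements form the set

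$$
E=\{P\in L:\ e<Pe<e+2\pi\ \text{ for all } e\in\mathbb R\}. \tag{4}
$$

Each $g(u)$ moves every point of $\mathbb R$ forward. Hence, if a product of particle holonomies lies in $E$, so does any nonempty product obtained by deleting factors.

If $g(u)\,r_c(a)=r_{c'}(b)\in E$ with $r_c(a)\in E$, the points $c,u,c'$ form a triangle with angles $a/2,\ \alpha/2,\ \pi-b/2$. Therefore

$$
\cos\tfrac b2=\cos\tfrac a2\cos\tfrac\alpha2-\sin\tfrac a2\sin\tfrac\alpha2\,\cosh d(c,u),\qquad b\ge a+\alpha . \tag{5}
$$

The Lorentz double [5] is generated by the elements $\Lambda\in L$ and by functions $F(P)$, on which $L$ acts by conjugation. The coproduct is group-like on $L$ and sends $F$ to $F(PP')$. A translation by $x$ is the function $e^{ip(P)\cdot x}$, where

$$
p(r_c(\vartheta))=M_G\,c,\qquad M_G=\frac{\sin 4\pi GM}{4\pi G}.
$$

We define $m_G$ from $m$ in the same way. The one-particle space is $L^2(H)$.

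#### *b. Multi-particle states: tensor products vs. cone surfaces*

On $L^2(H^n)$ the total holonomy is $P=g_n\cdots g_1$, with $g_k=g(u_k)$. It is not a symmetric function of the velocities, so translations do not preserve symmetric wave functions. The covariant exchanges are the braids

$$
R_k:\ (u_k,u_{k+1})\mapsto(u_{k+1},\,g_{k+1}u_k), \tag{6}
$$

which preserve $P$ and the measure $\prod du_k$.

Imposing braid invariance inside $L^2(H^n)$ removes too many states. The full twist rotates all the velocities by $\pm\vartheta$ about $c$, and this rotation is irrational for almost every $\vartheta$. An invariant vector supported on $P\in E$ thus has total spin zero. The same argument applies to $SU(2)$. A stronger statement follows from the ergodicity theorem of [9].

We therefore treat holonomies only as local coordinates. A *velocity surface* $\Sigma$ is a complete oriented hyperbolic surface, homeomorphic to the plane, with $n$ unlabelled cone points of angle $2\pi-\alpha$. We require that its ideal boundary $\partial\Sigma$ be a circle covered by the ideal arcs of embedded half-planes. The spacetime $dT^2-T^2ds_\Sigma^2$ describes $n$ gravitating particles moving apart [6], so $\Sigma$ replaces the set of $n$ points of $H$.

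A *frame* is an oriented covering $\xi:\mathbb R\to\partial\Sigma$ that extends locally to isometries between half-planes of $H$ and of $\Sigma$. Its deck group is generated by a forward-moving element of $L$, which we write $ZP^{-1}$. This defines the total holonomy $P$. Let $\mathcal M_n$ be the set of framed velocity surfaces up to isometry. The set $\mathcal M_0$ is a point, with $P=1$.

These surfaces can be drawn in $H$. A *wedge* is a closed sector of angle $\alpha$. A *diagram* is a list of disjoint wedges $W_k$, with vertices $u_k$ and ideal arcs $[s_k,t_k]$, $t_k=g_ks_k$, such that

$$
s_1<t_1\le s_2<\dots\le s_n<t_n<s_1+2\pi,\qquad g_n\cdots g_1\in E .
$$

Remove the wedges and glue the two sides of $W_k$ by $g_k$. The glued sides are called *cuts*. Take the frame that is the identity on $[t_n-2\pi,s_1]$. Following the boundary through the cuts shows that $P=g_n\cdots g_1$.

Appendices A and B prove that every framed surface has a diagram, that the vertices are local coordinates on $\mathcal M_n$, and that changes of coordinates are locally braids. Hence $\prod du_k$ defines a measure $\nu_n$ on $\mathcal M_n$. Our Fock space is

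$$
\mathcal F=\bigoplus_{n\alpha<2\pi}\mathcal F_n,\qquad \mathcal F_n=L^2(\mathcal M_n,\nu_n). \tag{7}
$$

Its states take the same value on any two diagrams of the same framed surface. This is invariance under the braid group acting by diffeomorphisms.

#### *c. The observer and the tails*

Place an observer at $e\in\mathbb R$. Near $\xi(e)$, the frame defines the function $\log(u\cdot\ell(e))$, whose low sublevel sets are embedded horoballs. Extend it to a function $\beta_e$ on $\Sigma$ by adding the distance to such a horoball. A *tail* is a geodesic ray from a cone point along which $\beta_e$ decreases at unit rate. It is a shortest path to the observer.

Given $u\in H^n$ with $P\in E$, put $P_0=1$, $P_k=g_k\cdots g_1$ and $\ell_k=P_k\ell(e)$. Give $W_k$ the arc $[P_{k-1}e,P_ke]$. We say that these wedges are *based at $e$*. Let $\Omega_n$ be the set of such $u$ for which

$$
u_k\cdot\ell_k<u_k\cdot\ell_j\qquad\text{for all }k\text{ and all }j\in\{0,\dots,n\}\setminus\{k-1,k\}. \tag{8}
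$$

Appendix B proves that for $u\in\Omega_n$ the wedges form a diagram whose cuts are the unique tails. It also proves that $\Omega_n$ embeds in $\mathcal M_n$ with full measure. Thus $\mathcal F_n=L^2(\Omega_n)$ explicitly.

The velocity that the observer measures along the $k$-th tail is

$$
z_k=P_{k-1}^{-1}u_k,\qquad\text{so that}\qquad P=g(z_1)\cdots g(z_n). \tag{9}
$$

The map $u\mapsto z$ is triangular and preserves the measure. Use the upper half-plane with the observer at infinity. Then $z\cdot\ell(e)$ is proportional to $1/\mathrm{Im}\,z$, the tails develop onto the vertical rays above the $z_k$, and $\mathrm{Re}\,z_1>\dots>\mathrm{Re}\,z_n$. Conditions (8) become, for $i<k<j$,

$$
\mathrm{Im}\big(g(z_i)\cdots g(z_{k-1})z_k\big)<\mathrm{Im}\,z_k,\qquad \mathrm{Im}\big(g(z_j)^{-1}\cdots g(z_{k+1})^{-1}z_k\big)<\mathrm{Im}\,z_k . \tag{10}
$$

#### *d. Symmetries and the need for a dressing*

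The group $L$ acts on frames by $\xi\mapsto\xi\circ\Lambda^{-1}$. This moves diagrams rigidly, so it preserves $\nu_n$ and conjugates $P$. The resulting unitary operators $U(\Lambda)$ and the multiplication operators $F(P)$ represent the Lorentz double on $\mathcal F$. The energy $p^0(P)$ is nonnegative.

The deck transformation $ZP^{-1}$ leaves the frame unchanged. The rotation about $c$ by the angle

$$
2\pi\Theta,\qquad \Theta=1-4GM,
$$

therefore acts trivially, and the total spin belongs to $\mathbb Z/\Theta$. This is the familiar quantization on a cone [5, 10].

Suppose now that a field depends only on $x$ and obeys $U(\Lambda)\phi(x)U(\Lambda)^{-1}=\phi(\Lambda x)$. It commutes with $U(Z)$, so it creates only $Z$-invariant states from the vacuum. Such states are invariant under the rotations about $c$ by $2\pi$ and by $2\pi\Theta$. For almost every $M$ these generate a dense group of rotations, so the states have spin zero.

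A covariant field that generates $\mathcal F$ must therefore carry an extra label on which $Z$ acts nontrivially. Ours is $e$. Similar labels occur for anyons [11] and for perturbative gravitational dressings [12].

#### *e. The field operator*

Let $\Sigma\in\Omega_n$. Open it along the $k$-th tail and insert a wedge, keeping the frame just before $e$. In the diagram, this simply erases $W_k$. By (4), the result is a framed surface $\Sigma\setminus k\in\mathcal M_{n-1}$. Its holonomy is $g_n\cdots g_{k+1}P_{k-1}$, so that

$$
P(\Sigma)=P(\Sigma\setminus k)\,g(z_k). \tag{11}
$$

The key fact is that the map

$$
D:(\Sigma,k)\longmapsto(z_k,\Sigma\setminus k)\in H\times\mathcal M_{n-1}
$$

is injective and preserves the measure.

For the measure, the $u_j$ with $j\ne k$ are coordinates for $\Sigma\setminus k$. At fixed values of these coordinates, $z_k$ is the image of $u_k$ by an isometry.

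For injectivity, start from $(z,\Sigma')$. Follow the geodesic of $\Sigma'$ that comes from the observer and develops onto the vertical ray ending at $z$. It is the first side of the inserted wedge, and it ends at the vertex. The wedge is therefore determined, and removing it gives back $(\Sigma,k)$.

We define the creation operator by

$$
(a_e^\dagger(f)\psi)(\Sigma)=\sum_{k=1}^nf(z_k)\,\psi(\Sigma\setminus k),\qquad f\in L^2(H),\ \psi\in\mathcal F_{n-1}. \tag{12}
$$

It vanishes on the highest sector of (7). Let $a_e(f)$ be its adjoint. With $\kappa^2=m_G/8\pi^2$, the field is

$$
\phi_e(x)=\kappa\int dz\,\big(e^{im_Gz\cdot x}a_e^\dagger(z)+e^{-im_Gz\cdot x}a_e(z)\big). \tag{13}
$$

For a real Schwartz function $h$, we have $\phi_e(h)=a_e^\dagger(f)+a_e(f)$, where $f(z)=\kappa\int d^3x\,h(x)e^{im_Gz\cdot x}$.

**Theorem 1.** *The operators $\phi_e(h)$ are bounded and self-adjoint. For each $e$ they act irreducibly on $\mathcal F$. They obey*

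$$
U(\Lambda)\phi_e(x)U(\Lambda)^{-1}=\phi_{\Lambda e}(\Lambda x),\qquad F(P)\,a_e^\dagger(z)=a_e^\dagger(z)\,F(Pg(z)). \tag{14}
$$

*When $G\to0$ at fixed $m$ and $e$, they converge strongly to $\phi_0(h)$ on vectors of finite particle number. All the Wightman functions $\langle0|\phi_e(h_1)\cdots\phi_e(h_r)|0\rangle$ converge to those of the free field.*

To prove this, write $a_e^\dagger(f)\psi=SD^*(f\otimes\psi)$. Here $D^*$ is the pull-back by $D$, and $S$ sums over the marked particle. The properties of $D$ say that $D^*$ is a coisometry. Since $SS^*=n$,

$$
\|a_e^\dagger(f)\psi\|\le\sqrt n\,\|f\|\,\|\psi\|,\qquad \int dz\,a_e^\dagger(z)a_e(z)=n\quad\text{on }\mathcal F_n .
$$

The first relation gives boundedness. The second shows that $SD^*$ is onto, so the vacuum is cyclic.

The functions $f$ obtained from real $h$ are dense in $L^2(H)$. The von Neumann algebra of the field thus contains all creation and annihilation operators. It then contains the number operator and the projector on the vacuum. An algebra containing the projector on a cyclic vector is irreducible.

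The first relation in (14) holds because $\Lambda$ carries tails to $e$ into tails to $\Lambda e$. The second is (11), and it is exactly the coproduct rule of the double. It remains to take the limit.

#### *f. The no-gravity limit*

The coordinates $z_k$ identify $\mathcal F_n$ with a subspace of the free $n$-boson space. We extend our operators by zero on its orthogonal complement. In the upper half-plane,

$$
\log\mathrm{Im}\big(g(w)z\big)=\log\mathrm{Im}\,z+\alpha\,\frac{\mathrm{Re}(z-w)}{\mathrm{Im}\,w}+O(\alpha^2). \tag{15}
$$

Fix $n$ points with distinct real parts. By (10) and (15), for small $\alpha$ they belong to $\Omega_n$ exactly when they are labelled by decreasing real part.

Erase $W_k$, and turn the later wedges about their vertices by $O(\alpha)$ until all are again based at $e$. They remain disjoint during this motion. Indeed, for $i<j$ and small $\alpha$, the geodesic containing the forward side of $W_i$ has $W_i$ on one side, and the vertex and the arc of $W_j$ on the other.

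Thus $\Sigma\setminus k$ has a based diagram with vertices $(u_j)_{j\ne k}$. This diagram lies in $\Omega_{n-1}$ for small $\alpha$, and its observed velocities tend to $(z_j)_{j\neq k}$. In other words, $D$ tends to the identity almost everywhere.

For a continuous function $\Phi$ of compact support, $D^*\Phi\to\Phi$ almost everywhere and $\|D^*\Phi\|\le\|\Phi\|$. By Fatou's lemma the convergence holds in norm. Hence $D^*\to1$ strongly. The adjoints converge too, because any contraction $T$ satisfies

$$
\|T^*\Phi-\Phi\|^2\le2\|\Phi\|^2-2\,\mathrm{Re}\langle\Phi,T\Phi\rangle .
$$

The operator $S$ does not depend on $G$. So $a_e^\dagger(f)$ and $a_e(f)$ converge strongly to the free operators (2), with uniform bounds on each sector. Finite products then converge as well. Finally, the function $f$ associated with $h$ converges in $L^2(H)$ as $m_G\to m$. This completes the proof of Theorem 1.

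## 3. Correlation functions to all orders in $G$

### 3.1. The two- and four-point functions

The two-point function is $\Delta_{m_G}(x-y)$. It shows the mass renormalization found in [1, 2], now with a positive frequency condition.

For two particles, (11) says that removing the second leaves the velocity $z_1$, and removing the first leaves $g(z_1)z_2$. The state $\Psi_{f,f'}=a_e^\dagger(f)a_e^\dagger(f')|0\rangle$ is therefore

$$
\Psi_{f,f'}(z_1,z_2)=f(z_2)f'(z_1)+f(z_1)f'\big(g(z_1)z_2\big). \tag{16}
$$

This is a braided symmetrization of the kind proposed in [3], but it is defined only on $\Omega_2$. With $z_k=x_k+iy_k$, this domain is given by $P\in E$ and

$$
2y_j(x_1-x_2)>\tan\tfrac\alpha2\,\big(y_j^2-y_k^2-(x_1-x_2)^2\big),\qquad\{j,k\}=\{1,2\}. \tag{17}
$$

The exact four-point function is

$$
\langle0|\phi_e(h_1)\cdots\phi_e(h_4)|0\rangle=\langle f_1,f_2\rangle\langle f_3,f_4\rangle+\int_{\Omega_2}dz_1dz_2\ \overline{\Psi_{f_2,f_1}}\,\Psi_{f_3,f_4}. \tag{18}
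$$

Gravity conjugates the exchanged velocity in (16). It also excludes the configurations in which one particle lies in the shadow of the other, through (17).

### 3.2. The spectral density of Wick powers

Let $f$ increase to the constant function $1$. By (12), $a_e^\dagger(f)^n|0\rangle$ increases to the constant function $n!$ on $\mathcal M_n$. This limit is Lorentz invariant and independent of $e$. It defines the action of the normal ordered power on the vacuum:

$$
:\!\phi^n\!:(0)\,|0\rangle=\kappa^n\,n!\;\mathbf 1_{\mathcal M_n}. \tag{19}
$$

As in flat space, it becomes normalizable after multiplication by a function $F(P)$ of compact support in $E$. Other points $x$ are reached by translation. The two-point function of $:\!\phi^n\!:$ is then fixed by the distribution of $P$ under $\nu_n$.

#### *a. The measure on holonomies*

Return to (5), and put $d=d(c,u)$. The measure $dc\,du$ is $\sinh d\;\mathrm dd$ times the Haar measure of the Lorentz group. Decomposing this Haar measure at $c'$, with rotation angle $\gamma\in[0,2\pi)$, gives

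$$
dc\,du=\frac{\sin(b/2)}{2\sin(a/2)\sin(\alpha/2)}\;db\,d\gamma\,dc' .
$$

Let $\vartheta_k$ be the angle of $P_k$, so that $\vartheta_1=\alpha$ and $\vartheta_n=\vartheta$. Iteration yields

$$
\prod_{k=1}^ndu_k=\sigma(\vartheta)\,dc\prod_{k=2}^nd\vartheta_k\,d\gamma_k,\qquad\sigma(\vartheta)=\frac{\sin(\vartheta/2)}{2^{n-1}\sin^n(\alpha/2)}, \tag{20}
$$

on the domain $\vartheta_k\ge\vartheta_{k-1}+\alpha$. Shifting $\gamma_k$ rotates the first $k$ particles about their common centre. These are the action-angle coordinates of [13]. If we integrate over all holonomies, the distribution of $P$ is

$$
\sigma(\vartheta)\,dc\;\frac{(2\pi)^{n-1}}{(n-2)!}\,(\vartheta-n\alpha)^{n-2}\,d\vartheta . \tag{21}
$$

This is the Lorentzian form of the integrals over conjugacy classes used in [1].

#### *b. The measure on surfaces*

The physical integral runs over $\Omega_n$ only. It can still be evaluated exactly.

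**Theorem 2.** *For $n\ge2$ and $n\alpha<2\pi$, the distribution of $P$ under $\nu_n$ is*

$$
\frac1{n!}\,\sigma(\vartheta)\,dc\;\frac{(2\pi)^{n-1}}{(n-2)!}\,\tau^{n-2}\,d\tau,\qquad \tau=(\vartheta-n\alpha)\Big(1-\frac{\vartheta+n\alpha}{4\pi}\Big). \tag{22}
$$

The proof is in Appendix C. Rotations of a velocity surface have period $2\pi\Theta$, so their $2\pi$-periodic generator is $\tau$, with $d\tau=\Theta\,d\vartheta$. The Duistermaat–Heckman argument [14] makes the volume polynomial in $\tau$, and the polynomial is fixed by its behaviour at threshold and at $G=0$. The main work is to justify this argument where particles collide.

Related polynomials give Weil–Petersson volumes of closed cone surfaces [15, 16]. Formula (22) corresponds to continuing the genus zero minimal chamber volume of [15] to a negative cone angle. Those results do not cover our surfaces, which have infinite area, and we do not use them.

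Multiply (22) by $\kappa^{2n}(n!)^2$, and use

$$
\kappa^{2n}\,\sigma(\vartheta)\,(2\pi)^{n-1}(8\pi G)^{n-1}=(4\pi)^{1-n}\frac{M_G}{8\pi^2}.
$$

We obtain

$$
\langle0|:\!\phi^n\!:(x)\;:\!\phi^n\!:(0)|0\rangle=\int_{nm}^{1/4G}dM\,\rho_n(M)\,\Delta_{M_G}(x), \tag{23}
$$

with $\rho_n$ given by (1).

#### *c. Consequences*

At $G=0$, formula (1) is the spectral density of $n!\,\Delta_m^n$, as it should be.

The integral (21), divided by $n!$, would give this free density at every $G$, with corrections in (23) only through $M_G$ and the upper limit. The quotient by braids produces a correction already at first order:

$$
\frac{\rho_n(M)}{\rho_n(M)|_{G=0}}=1-2nG\big(M+(n-2)m\big)+O(G^2).
$$

This admits a simple check. For one pair of mass $M_{ij}$, the correction is $-4GM_{ij}$. By (20), the mean of $M_{ij}$ over free phase space is $2m+(M-nm)/(n-1)$. Summing over the $n(n-1)/2$ pairs reproduces the term above.

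Finally, the density vanishes at the maximal mass $1/4G$, and its total weight is

$$
\int dM\,\rho_n(M)=n\left[\frac{(1-4Gnm)^2}{32\pi G}\right]^{n-1}. \tag{24}
$$

This weight diverges in flat space for every $n\ge2$. With gravity it is finite for every $n$, so dispersion integrals over $\rho_n$ need no ultraviolet subtraction.

## 4. Discussion and Generalization

We have constructed a Lorentzian self-gravitating field at finite $G$. Its creation operators are exactly covariant, generate all the braid invariant states and reduce to the usual bosonic operators when gravity is switched off. The two-point functions of all its Wick powers are known in closed form.

The construction has definite limits. It describes open universes, with $M<1/4G$, so the particle number is bounded at fixed $G$. The field is dressed, and we do not claim local commutativity at $G>0$. We have not added the self-interaction considered in [1], nor constructed a scattering matrix. The method also uses the ideal boundary of the mass shell, which does not exist in Riemannian signature.

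Spin and a cosmological constant are natural next steps. For a self-interacting theory, (23) supplies the exact spectral data of the melon graphs, and the open problem is to define time-ordered products compatible with the dressing.

## Appendix A: Diagrams as coordinates

Fix a diagram, and move its vertices slightly while keeping $s_1$ and the gaps $s_{k+1}-t_k$ fixed. The wedges remain disjoint. Two wedges with disjoint closed arcs have disjoint closures in the closed disc. Two wedges with a common ideal point are separated near that point by a vertical strip. Moreover, turning wedges continuously about their vertices, within the set of diagrams, only moves the cuts and leaves the framed surface unchanged.

Two diagrams of the same framed surface give two systems of disjoint rays from the cone points to the boundary. Their gluing maps are the holonomies of two standard generating systems of the fundamental group of the punctured surface. Both systems are based along the covering line $\mathbb R$ and have the boundary loop as their product. By Artin's theorem [17], they differ by a braid, so the two lists of vertices differ by a word in the $R_k^{\pm1}$.

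Under a small motion of the first list, the metric and the frame vary continuously up to the ideal boundary. The second system of rays persists, remains disjoint and keeps its isotopy class. The word is thus locally constant.

Nearby based diagrams give different framed surfaces. Indeed, a geodesic coming from $\xi(e)$ is determined by its development. If it develops close to the $k$-th cut, it stays close to that cut, and it hits a cone point there only if it is the cut itself. Local injectivity for general diagrams follows by the change of coordinates just described.

A limit of frame-preserving isometries is again such an isometry. Hence $\mathcal M_n$ is a Hausdorff manifold, and the diagrams form an atlas whose transition maps preserve $\prod du_k$.

## Appendix B: Shortest tails

The construction below is a hyperbolic version, with the source at infinity, of the star unfolding of convex polyhedra [18].

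### B.1. Every framed surface has a diagram

Tails exist by completeness. A shortest path cannot pass through a cone point, since one of the two angles it would make there is less than $\pi$.

Tails of different cone points are disjoint. At a meeting point, one could switch from one to the other without increasing the length. They would then lie on one geodesic, and the longer would pass through a cone point. The same switching argument shows that *a shortest path meets a tail at most once, unless it runs along it*.

Choose one tail for each cone point, and insert a wedge along each. The result is complete, simply connected and free of cone points, so it is $H$. Position it so that the frame is the identity just before $e$. The wedges are then disjoint and based at $e$.

Both $P=g_n\cdots g_1$ and the deck generator $ZP^{-1}$ move every point of $\mathbb R$ forward. By (4), $P\in E$, and we have a diagram.

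### B.2. The inequalities

Let $\Pi:H\to\Sigma$ collapse each wedge onto its cut along circles centred at the vertex. This map does not increase distances. Thus $\beta_e\circ\Pi$ is 1-Lipschitz, and it equals $\log(v\cdot\ell_j)$ far along a wedge side ending at $P_je$. Sending $v$ to infinity along that side gives

$$
\beta_e(\Pi u)\le\log(u\cdot\ell_j)\qquad\text{for all }u\text{ and }j .
$$

If the cuts are tails, equality holds for $u=u_k$ and $j=k$. So the non-strict form of (8) holds.

Conversely, assume the non-strict inequalities, with $P\in E$ and distinct vertices. Put

$$
B(u)=\min_j\log(u\cdot\ell_j).
$$

At $u_k$ the minimum is attained by both $k-1$ and $k$. Along a side of $W_k$ ending at $P_je$, the $j$-th function decreases at unit rate and all the others decrease more slowly. On this open side the minimum is therefore attained only by $j$.

It follows that no vertex lies on an open side. Two open sides can meet only if they have the same ideal end, and then one would contain the vertex of the other. Hence the boundaries of the wedges are disjoint. The boundary of one wedge cannot lie inside another wedge, because of the order of their ideal endpoints. The wedges are thus disjoint.

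The function $B$ takes equal values on glued sides, so it descends to a 1-Lipschitz function on $\Sigma$. It agrees with $\beta_e$ on a small horoball, and hence $B\le\beta_e$ outside it. It decreases at unit rate along each cut, so the cuts are tails and $B=\beta_e$ at the cone points.

Along any other tail, $B$ would also decrease at unit rate. That tail would leave $u_k$ towards some $P_je$ for which the minimum is attained at $u_k$. Under the strict inequalities (8), only $j=k-1$ and $j=k$ are possible, so the tails are unique. The strict inequalities also force the vertices to be distinct. This proves that $\Omega_n$ embeds in $\mathcal M_n$.

Finally, each equality in (8) holds only on a null set. For $j>k$, it is a nontrivial analytic condition on $u_j$. For $j<k-1$, it reads $u_k\cdot(\ell_j-\ell_{k-1})=0$, a nontrivial condition on $u_k$. With B.1, this proves that $\Omega_n$ has full measure.

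## Appendix C: Proof of Theorem 2

### C.1. The symplectic structure in the rest frame

Let $o=(1,0,0)$. Let $Y$ be the manifold of all $u\in H^n$ with $P\in E$ and $c=o$. Let $X$ be the space of framed surfaces with labelled cone points and $c=o$. Both have dimension $2r+2$, where $r=n-2$, and the charts of $X$ are open subsets of $Y$.

By (5) and the hyperbolic law of sines, the part of $Y$ with $\vartheta\le\vartheta_0<2\pi$ is compact. Also, for fixed $T$, the part with $\vartheta\le T\alpha$ stays in a fixed compact set as $\alpha\to0$.

We use the fusion two-form $\omega$ on a product of conjugacy classes [19]. It has three properties:

- It is invariant under simultaneous conjugation and under the braids (6).
- Its restriction to the cross-section $Y$ is closed.
- With a suitable normalization, the Hamiltonian flow of $\vartheta_k$ rotates the first $k$ particles about their centre at unit speed.

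These are algebraic identities that use only an invariant nondegenerate form on the Lie algebra. They hold for $SL(2,\mathbb R)$ as for compact groups. For the reduced spaces of $Y$, see [13].

The $\vartheta_k$ commute, so the Liouville measure on $Y$ is $\prod d\vartheta_k\,d\gamma_k$. By braid invariance, $\omega$ defines a symplectic form on $X$. By (20), the labelled version of $\nu_n$ is $\sigma(\vartheta)\,dc$ times its Liouville measure.

Let $V$ be $\Theta$ times the generator of rotations. By Section 2.2d, its flow on $X$ has period $2\pi$. With a choice of sign for $\omega$, we have $\iota_V\omega=-d\tau$. We must show that the Liouville measure of $X$ has density $(2\pi)^{r+1}\tau^r/r!$ with respect to $d\tau$.

### C.2. The volume

Work over a compact rectangle $K$ of values of $(\alpha,\tau)$, with $\tau>0$ and $\vartheta<2\pi$. In C.3 we construct a $V$-invariant one-form $\eta$ with $\eta(V)=1$, on the whole family of spaces $X$ over $K$. We also justify the uses of Stokes' formula below. Note that $\iota_Vd\eta=0$.

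At fixed $\alpha$, define distributions in $\tau$ by

$$
J_j[F]=\int_XF(\tau)\,d\tau\wedge\eta\wedge\omega^j\wedge(d\eta)^{r-j},\qquad0\le j\le r .
$$

The form $\eta\wedge\omega^j\wedge(d\eta)^{r+1-j}$ vanishes because its degree is too high. Contracting it with $V$ gives

$$
\omega^j\wedge(d\eta)^{r+1-j}=j\,d\tau\wedge\eta\wedge\omega^{j-1}\wedge(d\eta)^{r+1-j}. \tag{25}
$$

For $j=r+1$, this says that the Liouville density is $J_r/r!$. Stokes' formula for $F\,\eta\wedge\omega^j\wedge(d\eta)^{r-j}$, together with (25), gives

$$
J_0'=0,\qquad J_j'=jJ_{j-1}.
$$

Thus $J_r$ is a polynomial of degree at most $r$, and the coefficient of $\tau^r$ is $J_0$. The polynomials obtained on overlapping rectangles agree.

Up to a null set, $X$ consists of $n!$ copies of a subset of $Y$. By (21), its density is $O(\tau^r)$ as $\tau\to0$. Therefore

$$
J_r=J_0\,\tau^r .
$$

Next let $\alpha$ vary, and apply Stokes' formula to $F(\alpha,\tau)\,d\tau\wedge\eta\wedge(d\eta)^r$. The form $d\tau\wedge(d\eta)^{r+1}$ has top degree and is annihilated by $\iota_V$, so it is zero. We obtain $\partial_\alpha J_0=0$ as a distribution. By dominated convergence on $\Omega_n$, the volumes are continuous in $\alpha$. Hence $J_0$ is a constant.

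To find it, fix $T>n$ and a disc in $H$. Consider the configurations with $\vartheta\le T\alpha$ and with $c$ in this disc, and let $\alpha\to0$. They stay in a fixed compact set. Their indicator function converges almost everywhere to that of a set defined by conditions on $\sum_ku_k$, which is permutation invariant.

By (15), the indicator of $\Omega_n$ converges almost everywhere to that of one ordering of the real parts. So $\Omega_n$ occupies a fraction of this volume that tends to $1/n!$. Since $\tau/(\vartheta-n\alpha)\to1$ and $\Theta\to1$ uniformly, comparison with (21) gives $J_0=(2\pi)^{r+1}$. This is (22).

### C.3. The connection and the collisions

Take the observer at $e=0$. Let $Q$ be the set of pairs $(\alpha,u)$ over $K$, with $u\in Y$, that satisfy the non-strict form of (8). It is compact, and by Appendix B every surface over $K$ has a diagram in $Q$. All constants below depend only on $K$ and $n$.

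**The connection.** Let $q_k$ be the cone points, and define

$$
b_k(t)=\beta_{\Theta t}(q_k).
$$

These functions are $2\pi$-periodic, and the flow of $V$ shifts $t$. They are locally Lipschitz in $(\alpha,u)$, since they are distances to horoballs in a smoothly varying metric.

Choose $\Theta t$ in the arc $[\vartheta-2\pi,0]$. A tail to $\xi(\Theta t)$ crosses each cut at most once, by B.1. Hence

$$
b_k(t)=\log\big(wu_k\cdot\ell(\Theta t)\big), \tag{26}
$$

where $w$ belongs to a fixed finite list of words in the $g_j^{\pm1}$. The first derivatives of $b_k$ in $t,\alpha,u$ are therefore uniformly bounded on $Q$, wherever they exist.

Two different functions of the form (26) agree at most twice in a period. So there is an interval of $t$, of length bounded below, on which all the points $wu_k$ can be taken constant. These points are the observed velocities for an observer in that interval.

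Since $\tau$ is bounded below, (9) shows that they cannot all be close to $o$. At least one $b_k$ thus has an oscillation bounded below.

The $b_k$ are uniformly Lipschitz in $t$, so their Fejér means converge at a uniform rate. There is then an integer $l_0$ such that the Fourier coefficients $\hat b_{kl}$ with $1\le l\le l_0$ satisfy

$$
\sum_{k,l}|\hat b_{kl}|^2\ge C^{-1}>0 .
$$

Choose the Fourier convention for which $V\hat b_{kl}=il\,\hat b_{kl}$, and set

$$
\eta=\frac{\sum_{k,l}l\;\mathrm{Im}\big(\overline{\hat b_{kl}}\,d\hat b_{kl}\big)}{\sum_{k,l}l^2\,|\hat b_{kl}|^2}.
$$

This is the pull-back of a smooth connection by an equivariant Lipschitz map. It is invariant and satisfies $\eta(V)=1$. Both $\eta$ and $d\eta$ have bounded coefficients on $Q$. Stokes' formula holds for compactly supported forms built in this way, by smoothing the Lipschitz functions in each chart.

**The collisions.** Let $d_{jk}$ be the distance between $q_j$ and $q_k$ on $\Sigma$. By B.1, a shortest path between them crosses each other cut at most once, and meets their own cuts only at its ends. Thus

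$$
d_{jk}=d(u_j,wu_k),
$$

where $w$ belongs to a finite list of words involving neither $g_j$ nor $g_k$.

It follows that $d_{jk}$ has a bounded gradient on $Q$. It also follows, by integrating first over $u_j$, that the set $d_{jk}\le2\delta$ has volume $O(\delta^2)$ in any compact part of $H^n$. The conditions $d(u_j,wu_k)\le 2\delta$ are Lorentz invariant, so by (20) the same estimate holds in the rest frame.

Choose a smooth function $\chi$ that is zero on $[0,1]$ and one on $[2,\infty)$, and put

$$
\chi_\delta=\prod_{j<k}\chi(d_{jk}/\delta).
$$

Its support over $K$ is compact. Indeed, $d_{jk}\le d(u_j,u_k)$, so any limit in $Q$ of points of this support has distinct vertices. By B.2, such a limit is again a diagram.

Insert $\chi_\delta$ in each application of Stokes' formula in C.2. The extra term contains $d\chi_\delta=O(1/\delta)$, multiplied by a bounded form, on a set of volume $O(\delta^2)$. It is $O(\delta)$ and vanishes as $\delta\to0$. The other terms converge by dominated convergence. This justifies C.2 and completes the proof.
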